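\documentclass[11pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calH}{\mathcal H}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calN}{\mathcal N}
\newcommand{\C}{\mathbb C}

\title[A short proof of the parahoric Satake isomorphism]{A short proof of the Satake isomorphism \\ for special maximal parahoric Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haines and Rostami extended the Satake isomorphism to special maximal parahoric subgroups of arbitrary connected reductive groups over a nonarchimedean local field. We give a short proof of their theorem from the basic properties of the building and of the Kottwitz homomorphism. Weyl group invariance comes from an equality of double cosets in rank one, and triangularity from the convexity of one function on an apartment. The Cartan decomposition is proved along the way, and the classical Satake isomorphism is a consequence.
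\end{abstract}

\maketitle

\section{Introduction}

The spherical representations of a $p$-adic group are classified by means of the Satake isomorphism, whose classical form is as follows. Let $G$ be a connected reductive group over a nonarchimedean local field $F$. Choose a maximal $F$-split torus $A$, with centralizer $M$ and relative Weyl group $W$, and a special vertex $v$ in the apartment of $A$ in the building of $G_{\rm ad}(F)$. Let $\widetilde K$ be the maximal compact subgroup of $G(F)$ fixing $v$, and let $\widetilde\Lambda_M$ be the quotient of $M(F)$ by its maximal compact subgroup. By \cite{Sat} and \cite{Car}, the Hecke algebra $\calH_{\widetilde K} = C_c(\widetilde K\backslash G(F)/\widetilde K)$ is isomorphic to $\C[\widetilde\Lambda_M]^W$.

The parahoric subgroup $K$ attached to $v$ can be smaller than $\widetilde K$. Its Hecke algebra $\calH_K$ was determined by Haines and Rostami \cite{HRo}. Let $M(F)_1$ be the parahoric subgroup of $M(F)$, and put $\Lambda_M = M(F)/M(F)_1$. For an $F$-parabolic subgroup $P = MN$ with Levi factor $M$ and unipotent radical $N$, the Satake transform of $f\in\calH_K$ is the function on $\Lambda_M$ given by
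\begin{equation}\label{transform}
f^\vee(m) = \delta(m)^{1/2}\int_{N(F)} f(mn)\,dn .
\end{equation}
Here $\delta(m) = |\det({\rm Ad}(m);{\rm Lie}\,N)|_F$, and $N(F)\cap K$ has volume $1$. Our purpose is a short proof of their main result. In its statement $I$ is the inertia group of $F$ and $\sigma$ is the Frobenius automorphism.

\begin{theorem}[Haines--Rostami]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] The map $f\mapsto f^\vee$ is an isomorphism of $\C$-algebras
$$\calH_K \xrightarrow{\ \sim\ } \C[\Lambda_M]^W,$$
and it does not depend on $P$.
\item[(b)] The Kottwitz homomorphism identifies $\Lambda_M$ with the finitely generated abelian group $X^*(Z(\widehat M))_I^\sigma$. Its torsion subgroup $\Lambda_{M,\rm tor}$ satisfies $\widetilde\Lambda_M = \Lambda_M/\Lambda_{M,\rm tor}$ and $\widetilde K/K\cong\Lambda_{M,\rm tor}$.
\end{enumerate}
\end{theorem}

On the way we obtain their Cartan decomposition.

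\begin{theorem}[Haines--Rostami]\label{Cartan}
The map $m\mapsto KmK$ induces a bijection $W\backslash\Lambda_M\to K\backslash G(F)/K$.
\end{theorem}

The proof in \cite{HRo} has three substantial parts. Theorem \ref{Cartan} is derived by Galois descent from the Iwahori--Weyl group over the completed maximal unramified extension. The invariance of $f^\vee$ under $W$ is proved, as in \cite{Car}, by expressing $f^\vee$ through orbital integrals of regular elements. Finally the transform is shown to be triangular for the Bruhat order. Integral versions were later obtained by Henniart and Vign\'eras \cite{HV}, and by Boumasmoud \cite{Bou} within a study of Iwahori--Hecke algebras. Savin \cite{Sav} and Luo \cite{Luo} derive the classical isomorphism quickly once Bernstein's presentation of the Iwahori--Hecke algebra is known. For other treatments of parahoric double cosets, see \cite{Ri} and \cite{KP}, Ch.~5.

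We keep the three-part plan, which is Satake's, and replace each part by a few lines of geometry in the building over $F$.
\begin{itemize}
\item An element of $\Lambda_M$ is determined by the translation it induces on the apartment and by its Kottwitz invariant in $G$ (Lemma \ref{basic}). Theorem \ref{Cartan} then follows from the apartment axioms.
\item For a simple reflection $s$, the integrands computing $f^\vee(m)$ and $f^\vee(s^{-1}ms)$ can be matched \emph{point by point} (Lemma \ref{rankone}).
\item The transform is triangular for the Euclidean length, because a convex function which vanishes on a nonempty open set is nonnegative (Lemma \ref{convex}).
\end{itemize}
Thus we need no Iwahori--Weyl group or descent of double cosets, no Bruhat or dominance order, no orbital integrals or intertwining operators, and no presentation of a Hecke algebra. The results we quote from Bruhat--Tits theory and on the Kottwitz homomorphism are listed in section \ref{notation}. They include nothing from \cite{HRo}, and neither the Satake isomorphism nor the Cartan decomposition for $\widetilde K$.

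Several of the ideas have earlier sources. Lemma \ref{torsionfree} is a standard argument with induced Galois modules, used for tori in \cite{HR}, before Lemma 14. Reading a Cartan decomposition off the building goes back to Bruhat and Tits. Gaussent and Rousseau \cite{GR}, \S5, also prove Weyl group invariance by reducing to rank one, where they work on a tree; Lemma \ref{rankone} takes the place of that step. The inequality in Lemma \ref{convex} is the familiar fact that a retraction centered at infinity does not increase distances, and the lemma serves as a substitute for \cite{BT1}, 4.4.4, the usual source of triangularity.

\section{Notation and standard facts}\label{notation}

From now on an $F$-group and its group of $F$-points are denoted by the same letter. Convolution in $\calH_K$ is taken for the Haar measure giving $K$ volume $1$.

\subsection{Roots and the building}

Let $\calN$ be the normalizer of $A$, so that $W=\calN/M$. By a \emph{root} we mean a non-divisible root $a$ of $A$ in $G$. Its root group $U_a$ has Lie algebra $\mathfrak g_a\oplus\mathfrak g_{2a}$, and its reflection is $s_a\in W$. The choice of $P$ determines the positive and the simple roots, and $N$ is generated by the $U_a$ with $a>0$.

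Let $\calB$ be the building of $G_{\rm ad}(F)$ and $\calA$ the apartment of $A$. We take $v$ as the origin of $\calA$. Then $\calA$ is a Euclidean vector space on which the roots are linear forms, and it is cut into facets by a locally finite family of walls. The open facets are the alcoves. The group $\calN$ acts on $\calA$ by affine isometries which permute the walls, with linear parts given by the reflection action of $W$. So $m\in M$ acts as translation by a vector $\nu(m)$. Let $G_v$ be the stabilizer of $v$ in $G$; it is open. The group $M_v = M\cap G_v=\ker\nu$ fixes $\calA$ pointwise. As $\nu$ has open kernel and torsion-free target, $M_v$ contains every compact subgroup of $M$.

We use the following properties of the building. The numbers refer to \cite{BT1}, which applies to $G$ by \cite{BT2}, 5.1.20; see also \cite{Tits}, \S\S1--3.

\begin{enumerate}
\item[(B1)] Any $u\in U_a\setminus\{1\}$ can be written $u=u_1ru_2$, where $u_1,u_2\in U_{-a}$ and $r\in\calN$ represents $s_a$. The element $r$ acts on $\calA$ as the reflection in a wall $\{a=c\}$. The half-apartment $\{a\ge c\}$ is fixed pointwise by $u$, and $\{a\le c\}$ is fixed pointwise by $u_1$ and $u_2$ (6.1.2, 6.2.1, 6.2.10, 7.4.5). Since $v$ is special, for each $a$ there is such a $u$ with $c=0$.
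\item[(B2)] Any two facets of $\calB$ lie in a common $G$-translate of $\calA$ (7.4.18). Each $g\in G$ agrees on $\calA\cap g^{-1}\calA$ with some element of $\calN$ (7.4.8).
\item[(B3)] The group $G_v$ is generated by its intersections with $\calN$ and with the $U_a$ (7.1.8, 7.4.4), and $G=N\calN G_v$ (7.3.1).
\item[(B4)] The Euclidean metric of $\calA$ extends to a $G$-invariant metric $d$ on $\calB$. For $p,q\in\calA$ and $y\in\calB$ one has (3.2.1, 7.4.20)
$$2\,d\big(\tfrac{p+q}{2},y\big)^2\le d(p,y)^2+d(q,y)^2-\tfrac12 d(p,q)^2 .$$
\end{enumerate}

\subsection{The Kottwitz homomorphism}

Let $H$ be a connected reductive $F$-group. The Galois module $\pi_1(H)=X^*(Z(\widehat H))$ is the quotient of $X_*(T)$ by the coroot lattice, for any maximal $F$-torus $T$ of $H$.

\begin{enumerate}
\item[(K1)] There is a surjective homomorphism $\kappa_H:H(F)\to\pi_1(H)_I^\sigma$, functorial in $H$ (\cite{Ko}, \S7).
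\item[(K2)] The parahoric subgroup of $H(F)$ attached to a point of the building of $H_{\rm ad}(F)$ is the stabilizer of that point in $\ker\kappa_H$ (take $\sigma$-invariants in \cite{HR}, Prop.~3 and Remark 4). It is compact and open.
\end{enumerate}

Write $\kappa=\kappa_G$. The building of $M_{\rm ad}(F)$ is a point, so (K2) gives
$$K=G_v\cap\ker\kappa,\qquad M_1:=M(F)_1=\ker\kappa_M .$$
In particular $K$ is normal in $G_v$. By (K1),
\begin{equation}\label{Lambda}
\kappa_M:\Lambda_M\xrightarrow{\ \sim\ }X^*(Z(\widehat M))_I^\sigma .
\end{equation}
Hence $\Lambda_M$ is a finitely generated abelian group, and conjugation by $\calN$ induces an action of $W$ on it. The maps $\nu$ and $\delta$ factor through $\Lambda_M$ because $M_1$ is compact, and $\kappa|_M$ does so by functoriality.

Each $U_a$ lifts to the simply connected cover of $G_{\rm der}$, whose $\pi_1$ is trivial. So $\kappa$ vanishes on the $U_a$ and on $N$. Consequently \emph{an element of $U_a$ which fixes $v$ belongs to $K$.}

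\section{Preliminaries on the parahoric subgroup}

\subsection{Comparing the Kottwitz homomorphisms of $M$ and $G$}

\begin{lemma}\label{torsionfree}
The kernel of $\kappa$ on $\Lambda_M$ is torsion-free.
\end{lemma}

\begin{proof}
Choose a maximal $F$-torus $T\subset M$ and, over a separable closure, a Borel subgroup $B$ with $T\subset B\subset P$. The kernel $Q$ of the surjection $\pi_1(M)\to\pi_1(G)$ has a basis consisting of the images of those $B$-simple coroots which are not coroots of $M$. Every $\gamma\in I$ permutes this basis. Indeed $\gamma B\subset P$, so $w\gamma$ preserves $B$ for some $w$ in the absolute Weyl group of $M$, and $w$ acts trivially on $\pi_1(M)$. Hence $Q_I$ is free. In the exact sequence
$$Q_I\to\pi_1(M)_I\to\pi_1(G)_I$$
the first arrow is injective after tensoring with $\mathbb Q$, since $I$ acts through a finite quotient. It is therefore injective, and the second arrow has torsion-free kernel. Now use (\ref{Lambda}) and functoriality.
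\end{proof}

\subsection{The position of $K$ in the stabilizer of $v$}

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] We have $M\cap K=M_1$. Equivalently, $\lambda\in\Lambda_M$ is determined by $\nu(\lambda)$ and $\kappa(\lambda)$.
\item[(b)] Each $s_a$ has a representative in $K\cap\langle U_a,U_{-a}\rangle$. Hence $\calN=M(\calN\cap K)$.
\item[(c)] We have $G_v=M_vK$, $\ \calN G_v=MK$ and $G=PK$.
\item[(d)] Let ${\bf c}\subset\calA$ be an alcove with $v\in\overline{\bf c}$, and let $y\in\calB$. Some $k\in K$ fixes ${\bf c}$ pointwise and satisfies $ky\in\calA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a). The group $M\cap K$ is the common kernel of $\nu$ and $\kappa$ on $M$, so it contains $M_1$. It is compact, so its image in $\Lambda_M$ is finite. This image is trivial by Lemma \ref{torsionfree}.

Part (b). In (B1), take $u$ with $c=0$. Then $u,u_1,u_2$ fix $v$, so they lie in $K$, and so does $r$.

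Part (c). The group $K$ contains each $U_a\cap G_v$, and $\calN\cap G_v=M_v(\calN\cap K)$ by (b). So $G_v=M_vK$ by (B3). It follows that $\calN G_v=MG_v=MK$, and (B3) gives $G=NMK$.

Part (d). By (B2), some $g\in G$ carries both ${\bf c}$ and $y$ into $\calA$, and after multiplying $g$ on the left by an element of $\calN$ we may assume that it fixes ${\bf c}$ pointwise. Then $g$ fixes $v$, so $g\in M_vk$ for some $k\in K$. As $M_v$ acts trivially on $\calA$, this $k$ has the required properties.
\end{proof}

\section{Proof of the Cartan decomposition}

The map in Theorem \ref{Cartan} is well defined by Lemma \ref{basic}(a),(b).

Let $g\in G$. By Lemma \ref{basic}(d) there is $k\in K$ with $kgv\in\calA$. By (B2) we have $kgv\in\calN v$, that is, $kg\in\calN G_v=MK$. So the map is surjective.

Suppose that $m,m'\in M$ have classes $\lambda,\lambda'\in\Lambda_M$ and that $m'\in kmK$ with $k\in K$. Then $k$ fixes the origin $v$ and sends $mv=\nu(\lambda)$ to $m'v=\nu(\lambda')$. By (B2) an element of $\calN$ does the same, so $\nu(\lambda')=\nu(w\lambda)$ for some $w\in W$. Also $\kappa(\lambda')=\kappa(\lambda)=\kappa(w\lambda)$, because $\kappa$ is trivial on $K$ and invariant under conjugation. By Lemma \ref{basic}(a), $\lambda'=w\lambda$. So the map is injective. \qed

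\section{Construction of the Satake homomorphism}

This step is the usual one; compare \cite{Car} and \cite{HRo}, \S9. Write $e^m$ or $e^\lambda$ for the basis element of $\C[\Lambda_M]$ given by the class $\lambda$ of $m\in M$.

The projection of $P\cap K$ to $M$ is a compact group, and it lies in $\ker\kappa$ because $K$ and $N$ do. It is therefore contained in $M_v\cap\ker\kappa=M_1$. Since $G=PK$, we may define
$$\chi:G/K\to\C[\Lambda_M],\qquad \chi(mnk)=\delta(m)^{1/2}e^m .$$
It satisfies $\chi(pg)=\chi(p)\chi(g)$ for $p\in P$ and $g\in G$. The cosets on which $\chi$ is a multiple of $e^m$ are the $mnK$ with $n\in N/(N\cap K)$. So (\ref{transform}) can be rewritten as the finite sum
\begin{equation}\label{sum}
f^\vee=\sum_{g\in G/K}f(g)\chi(g)\ \in\ \C[\Lambda_M].
\end{equation}
Letting $p$ run through representatives in $P$ of $G/K$, we find
$$(f_1*f_2)^\vee=\sum_{p}\sum_{g\in G/K}f_1(p)f_2(p^{-1}g)\chi(g)
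=\sum_{p}\sum_{g\in G/K}f_1(p)f_2(g)\chi(pg)=f_1^\vee f_2^\vee .$$
Also $1_K^\vee=1$. Thus $f\mapsto f^\vee$ is a homomorphism of $\C$-algebras.

\section{The Satake homomorphism is an isomorphism}

\subsection{Invariance under the Weyl group}

Fix a simple root $a$. Let $L_aN'\supset P$ be the corresponding parabolic subgroup of semisimple $F$-rank one. Its Levi factor $L_a$ contains $M$ and $U_{\pm a}$, and $N=U_a\ltimes N'$. Put $K_a=K\cap L_a$, and choose a representative $s\in K_a$ of $s_a$ by Lemma \ref{basic}(b).

\begin{lemma}\label{rankone}
Let $m\in M$ and $m'=s^{-1}ms$. For every $u\in U_a$,
$$K_a\,mu\,K_a=K_a\,um'\,K_a .$$
\end{lemma}

\begin{proof}
Write $g\sim g'$ if $K_agK_a=K_ag'K_a$. We have $m\sim m'$, so we may assume $u\ne1$. Let $u=u_1ru_2$ and $c$ be as in (B1). The root $a$ takes the same value, say $t$, at the two points
$$m^{-1}v=-\nu(m)\qquad\text{and}\qquad m'v=s_a\nu(m).$$

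If $c\le0$, then $u\in K_a$. If $c\le t$, then $u$ fixes these two points, so $mum^{-1}$ and $m'^{-1}um'$ lie in $K_a$. In either case $mu\sim m\sim m'\sim um'$.

If $c>\max(0,t)$, then $u_1$ and $u_2$ fix $v$, $m^{-1}v$ and $m'v$. Hence
$$mu=(mu_1m^{-1})\,mr\,u_2\sim mr,\qquad um'=u_1\,rm'\,(m'^{-1}u_2m')\sim rm' .$$
Both $r$ and $s$ represent $s_a$, so $r^{-1}mr\in m'M_1$. As $M_1\subset K_a$, we get $mr\sim rm'$.
\end{proof}

\begin{prop}\label{invariance}
For $f\in\calH_K$, the element $f^\vee$ is $W$-invariant and independent of $P$.
\end{prop}

\begin{proof}
Write $dn=du\,dn'$ on $N=U_aN'$, and put $\phi(l)=\int_{N'}f(ln')\,dn'$ for $l\in L_a$. Conjugation by the compact group $K_a$ preserves $dn'$, so $\phi$ is $K_a$-bi-invariant. Let $\delta_a(m)=|\det({\rm Ad}(m);{\rm Lie}\,U_a)|_F$. Lemma \ref{rankone} and the substitution $u\mapsto m'um'^{-1}$ give
$$\int_{U_a}\phi(mu)\,du=\int_{U_a}\phi(um')\,du=\delta_a(m')\int_{U_a}\phi(m'u)\,du ,$$
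that is,
$$\delta(m)^{-1/2}f^\vee(m)=\delta_a(m')\,\delta(m')^{-1/2}f^\vee(m').$$
Now $\delta(m')=\delta(m)\,\delta_a(m')^2$. Indeed, the corresponding identity of determinants is an identity of $F$-rational characters of $M$, so it can be checked on $A$. There it holds because $s_a$ negates the weights in ${\rm Lie}\,U_a$ and permutes, with multiplicities, those in ${\rm Lie}\,N'$. Therefore $f^\vee(m)=f^\vee(m')$. The simple reflections generate $W$, so $f^\vee$ is invariant.

Any other choice of $P$ has the form $xPx^{-1}$ with $x\in\calN\cap K$, by Lemma \ref{basic}(b). As $f$ is invariant under conjugation by $x$, its transform for that choice is $m\mapsto f^\vee(x^{-1}mx)=f^\vee(m)$.
\end{proof}

\subsection{Triangularity}

\begin{lemma}\label{convex}
For $n\in N$ and $m\in M$ we have $d(v,nmv)\ge d(v,mv)$. If equality holds, then $nm\in KmK$.
\end{lemma}

\begin{proof}
Put $z=mv\in\calA$ and $y=nz$, and consider the continuous function
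$$h(p)=d(p,y)^2-d(p,z)^2\qquad(p\in\calA).$$
The inequality (B4) holds for $y$, and for $z$ it is an equality by the parallelogram law. Subtracting, we see that $h$ is midpoint convex, hence convex. The element $n$ is a finite product of elements of positive root groups, so by (B1) it fixes pointwise a nonempty open subset of $\calA$. On that subset $h=0$. A local minimum of a convex function is a global minimum, so $h\ge0$ on $\calA$. In particular $h(v)\ge0$, which is the first assertion.

Suppose that $h(v)=0$. The set $Z=\{h=0\}=\{h\le0\}$ is convex, has interior points and contains $v$. So it has interior points arbitrarily near $v$, and there is an alcove ${\bf c}$ with $v\in\overline{\bf c}$ such that ${\bf c}\cap Z$ has nonempty interior. Choose $k\in K$ for ${\bf c}$ and $y$ as in Lemma \ref{basic}(d). For $p\in{\bf c}\cap Z$ we have
$$d(p,ky)=d(p,y)=d(p,z).$$
The points equidistant from two distinct points of $\calA$ form a hyperplane, so $ky=z$. Thus $m^{-1}knm$ fixes $v$. It also lies in $\ker\kappa$, and hence in $K$.
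\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\lambda$ run through representatives of $W\backslash\Lambda_M$. The characteristic functions $f_\lambda$ of the sets $K\lambda K$ form a basis of $\calH_K$ by Theorem \ref{Cartan}, and the orbit sums $E_\lambda=\sum_{\mu\in W\lambda}e^\mu$ form a basis of $\C[\Lambda_M]^W$. Let $|\lambda|$ be the length of the vector $\nu(\lambda)$, so that $d(v,gv)=|\lambda|$ for all $g\in K\lambda K$.

Let $m\in M$ have class $\mu$. By (\ref{sum}), the coefficient of $e^\mu$ in $f_\lambda^\vee$ is nonzero exactly when $Nm=mN$ meets $K\lambda K$. This happens for $\mu=\lambda$. Whenever it happens, Lemma \ref{convex} shows that either $|\mu|<|\lambda|$ or $K\mu K=K\lambda K$, and in the second case $\mu\in W\lambda$ by Theorem \ref{Cartan}. With Proposition \ref{invariance} this gives a finite expansion
$$f_\lambda^\vee=c_\lambda E_\lambda+\sum_{|\mu|<|\lambda|}c_{\lambda\mu}E_\mu,\qquad c_\lambda\ne0 .$$
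Injectivity follows by considering the terms of greatest length in a linear combination of the $f_\lambda$. The points $\nu(\lambda)$ are vertices of $\calA$, so only finitely many lengths lie below any given bound. Induction on $|\lambda|$ then shows that each $E_\lambda$ is in the image.
\end{proof}

\section{The torsion subgroup of $\Lambda_M$}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The first assertion is (\ref{Lambda}). For the others, let $J$ be a compact open normal subgroup of a topological group $X$, with $X/J$ finitely generated and abelian. The inverse image of $(X/J)_{\rm tor}$ is compact, and it contains every compact subgroup of $X$, since these have finite image in $X/J$. So it is the unique maximal compact subgroup of $X$.

For $(X,J)=(M,M_1)$ this says that $\widetilde\Lambda_M=\Lambda_M/\Lambda_{M,\rm tor}$. Next take $(X,J)=(G_v,K)$. By Lemma \ref{basic}(a),(c),
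$$G_v/K\cong M_v/M_1=\ker(\nu:\Lambda_M\to\calA).$$
This subgroup of $\Lambda_M$ contains $\Lambda_{M,\rm tor}$, because $\calA$ is torsion-free. Since $\widetilde K$ is a maximal compact subgroup of $G_v$, we conclude that $\widetilde K/K\cong\Lambda_{M,\rm tor}$.
\end{proof}

\begin{Remark}
The classical isomorphism follows. By the proof just given and (\ref{sum}), the transform of the idempotent $\epsilon=[\widetilde K:K]^{-1}1_{\widetilde K}$ is the average of the $e^\tau$ over $\tau\in\Lambda_{M,\rm tor}$. Hence
$$\calH_{\widetilde K}\cong\epsilon\,\calH_K\,\epsilon\cong\epsilon^\vee\,\C[\Lambda_M]^W\cong\C[\widetilde\Lambda_M]^W .$$
\end{Remark}

\begin{thebibliography}{HRo}

\bibitem[Bou]{Bou} R. Boumasmoud, \emph{A tale of parahoric--Hecke algebras, Bernstein and Satake homomorphisms}, arXiv:2106.12500.

\bibitem[BT1]{BT1} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

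\bibitem[BT2]{BT2} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local. II}, Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem[Car]{Car} P. Cartier, \emph{Representations of $p$-adic groups: a survey}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 111--155.

\bibitem[GR]{GR} S. Gaussent and G. Rousseau, \emph{Spherical Hecke algebras for Kac--Moody groups over local fields}, Ann. of Math. \textbf{180} (2014), 1051--1087.

\bibitem[HR]{HR} T. Haines and M. Rapoport, \emph{On parahoric subgroups}, Adv. Math. \textbf{219} (2008), 188--198; arXiv:0804.3788.

\bibitem[HRo]{HRo} T. Haines and S. Rostami, \emph{The Satake isomorphism for special maximal parahoric Hecke algebras}, Represent. Theory \textbf{14} (2010), 264--284; arXiv:0907.4506.

\bibitem[HV]{HV} G. Henniart and M.-F. Vign\'eras, \emph{A Satake isomorphism for representations modulo $p$ of reductive groups over local fields}, J. Reine Angew. Math. \textbf{701} (2015), 33--75.

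\bibitem[KP]{KP} T. Kaletha and G. Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.

\bibitem[Ko]{Ko} R. Kottwitz, \emph{Isocrystals with additional structure. II}, Compositio Math. \textbf{109} (1997), 255--339.

\bibitem[Luo]{Luo} Y. Luo, \emph{A tale of two idempotents: Casselman--Shalika and spherical genericity}, arXiv:2607.28354.

\bibitem[Ri]{Ri} T. Richarz, \emph{On the Iwahori Weyl group}, Bull. Soc. Math. France \textbf{144} (2016), 117--124.

\bibitem[Sat]{Sat} I. Satake, \emph{Theory of spherical functions on reductive algebraic groups over $p$-adic fields}, Publ. Math. IH\'ES \textbf{18} (1963), 5--69.

\bibitem[Sav]{Sav} G. Savin, \emph{A tale of two Hecke algebras}, arXiv:1202.1486.

\bibitem[Tits]{Tits} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

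\end{document}
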